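\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bone}{\mathbf{1}}

\begin{document}

\title{\bfseries On the time of ruin of spectrally negative L\'evy processes: a sharp hazard rate bound and smoothness}
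\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the hazard rate of the time of ruin of a spectrally negative L\'evy process with non-negative mean is at most $1/t$, for every L\'evy measure and every initial capital. The constant is optimal. This gives explicit two-sided bounds for finite-time survival probabilities, which contain Tak\'acs' ballot formula and the Pollaczek--Khintchine formula as limiting cases. We also show that the finite-time survival probability is continuously differentiable in capital and time if, and only if, the scale function is continuously differentiable. No transition density is needed, and even a smooth L\'evy density guarantees no modulus of continuity for the time derivative. The proofs rest on a commutation relation for the killed semigroup.
\end{abstract}

\section{Introduction}\label{S1}

Let $(L_t)_{t\geq0}$ be a spectrally negative L\'evy process with Laplace exponent $\psi$, and let $\tau:=\inf\{t\geq0:L_t<0\}$ be its time of ruin. A central quantity of risk theory is the finite-time survival probability
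\begin{gather*}
 u(x,t):=\PP_x(\tau>t),\qquad x,t>0.
\end{gather*}
It is also the distribution function of the workload at time $t$ in an initially empty L\'evy-driven queue. The $q$-scale functions $W^{(q)}$ describe the Laplace transform of $u$ in time, and much is known about them. Behme, Oechsler \& Schilling \cite{BOS} expand them into convolution series for arbitrary L\'evy measures. Their smoothness, the subject of a conjecture of Doney \cite[Conj.~3.13]{KKR}, is studied in \cite{CKS} and \cite{BOS}. Neither inequalities nor smoothness, however, pass through the inversion of a Laplace transform. Our aim is to obtain both for $u$ itself, with no restriction on the L\'evy measure.

Earlier results on $u$ mostly concern special classes of processes. For paths of bounded variation with drift $c'$, Tak\'acs \cite{Takacs} obtained from the ballot theorem the formula $\PP_0(\tau>t)=\EE[L_t^+]/(c't)$, together with an integral formula for $x>0$. Michna, Palmowski \& Pistorius \cite{MPP} extended the latter to processes of unbounded variation which have transition densities. Estimates of $u$ up to multiplicative constants are given in \cite{KMR}, and the local behaviour of the law of $\tau$ at large times is found in \cite{DR} for processes attracted to a stable law. Existence and continuity of a density of $\tau$ are studied in \cite{CD,CN} for Brownian motion with compound Poisson jumps. Closest to our smoothness results is the work of Chaumont \& Ma{\l}ecki \cite{CM}. For L\'evy processes with bounded transition densities they show that the supremum at a fixed time has a continuous density exactly when the ladder height process has a continuous potential density.

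Write $W:=W^{(0)}$ and $\overline W(x):=\int_0^xW(y)\,\diff y$. Our main results are the following.
\begin{enumerate}
\item If $\EE L_1\geq0$, then $\tau$ has hazard rate at most $1/t$. Equivalently,
\begin{gather}\label{eq-lindy}
 \PP_x(\tau>t\mid\tau>s)\geq\frac st\qquad\text{for all }x>0\text{ and }0<s<t.
\end{gather}
The constant $1$ cannot be lowered, and the condition $\EE L_1\geq0$ is necessary (Theorem~\ref{thm-hazard}, Example~\ref{ex-unit}). We are not aware of this inequality even for the classical Cram\'er--Lundberg model.
\item If $\EE L_1\geq0$, then for all $x,t>0$
\begin{gather}\label{eq-sandwich}
 \frac{W(x)\,\EE[L_t^+]}{t+\overline W(x)}\;\leq\;\PP_x(\tau>t)\;\leq\;\frac{W(x)\,\EE[L_t^+]}{t}
\end{gather}
(Theorem~\ref{thm-bounds}). As $x\downarrow0$ the two sides meet in Tak\'acs' formula. As $t\to\infty$ they meet in the Pollaczek--Khintchine formula $\PP_x(\tau=\infty)=\EE[L_1]W(x)$.
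\item For every spectrally negative L\'evy process, $u$ is of class $\cC^1$ on $(0,\infty)^2$ if, and only if, $W\in\cC^1(0,\infty)$ (Theorem~\ref{thm-C1}). This covers all processes of unbounded variation, including those for which no $L_t$ has a density. The order one is optimal in general (Theorem~\ref{thm-rough}), while under the Hartman--Wintner condition the equivalence holds at every order (Theorem~\ref{thm-HW}).
\end{enumerate}

The common source of these results is an identity proved in Section~\ref{S3}. We exhibit a positive Volterra operator $T$, acting on the capital only, such that the semigroup $(P_t)_{t\geq0}$ of the process killed at ruin satisfies
\begin{gather*}
 P_tT=(T+t)P_t .
\end{gather*}
Correspondingly, the density $f$ of $\tau$ solves $(T+t)f=P_t\theta$ with an explicit function $\theta$, and $0\leq\theta\leq1$ if $\EE L_1\geq0$. The bound on $\theta$ comes from the first passage identity for subordinators, which is also the resolvent equation of the first kind used in \cite[Section~3.3]{BOS}.

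Section~\ref{S4} derives \eqref{eq-lindy} and \eqref{eq-sandwich}. It also extends \eqref{eq-lindy} to processes with independent upward movements and, by a separate combinatorial argument, to all symmetric random walks and L\'evy processes. Smoothness is treated in Section~\ref{S5}, and three technical lemmas are deferred to Section~\ref{S6}.

\section{Preliminaries}\label{S2}

\subsection{Laplace transforms and convolutions}

Functions on the positive half-line are extended by zero to the negative one. We write $\cL$ for the Laplace transform and $*$ for the convolution of functions or measures on $\real_+=[0,\infty)$, and $\bone$ for the constant function $1$ on $\real_+$. For a function $g(x,t)$, convolutions and operators always act on $x$.

Let $\cK$ be the class of continuous functions on $(0,\infty)^2$ which are bounded on $(0,a]\times[1/a,a]$ for each $a>1$. If $g\in\cK$, $h\in L^1_{\mathrm{loc}}(\real_+)$ and $\mu$ is a locally finite measure on $\real_+$, then dominated convergence shows that
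\begin{gather}\label{eq-K}
 h*g\in\cK\qquad\text{and}\qquad (x,t)\mapsto\int_{[0,x)}(x-z)\,g(x-z,t)\,\mu(\diff z)\ \text{ belongs to }\cK .
\end{gather}

\subsection{Spectrally negative L\'evy processes and scale functions}

We use the normalisation of \cite{BOS}. Thus $\PP_x$ is the law of $L$ started at $x$, $\PP:=\PP_0$, and $\EE\,\ee^{\beta L_t}=\ee^{t\psi(\beta)}$ with
\begin{gather*}
 \psi(\beta)=c\beta+\sigma^2\beta^2+\int_{(0,\infty)}\big(\ee^{-\beta z}-1+\beta z\bone_{(0,1)}(z)\big)\,\nu(\diff z).
\end{gather*}
We put $\bar\nu(y):=\nu((y,\infty))$. Processes with monotone paths are excluded throughout, so in the case of bounded variation the drift $c':=c+\int_{(0,1)}z\,\nu(\diff z)$ is positive. Let $\Phi(q)$ be the largest root of $\psi(\beta)=q$, and $\gamma:=\Phi(0)$. Then $\gamma=0$ if, and only if, $\EE L_1=\psi'(0+)\geq0$. Otherwise $\psi'(\gamma)>0$.

The $q$-scale function is the continuous increasing function on $\real_+$ with $\cL W^{(q)}=1/(\psi-q)$ on $(\Phi(q),\infty)$. We have $W(x)=W(0)+\int_0^xW'(y)\,\diff y$, where $W(0)=1/c'$ for bounded variation and $W(0)=0$ otherwise. Moreover, $W\in\cC^1(0,\infty)$ if, and only if, $L$ has unbounded variation or $\nu$ has no atoms. For these facts see \cite[Sections~2 and~3]{KKR}.

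For $x>0$ and Borel functions $\varphi\geq0$ set
\begin{gather*}
 P_t\varphi(x):=\EE_x[\varphi(L_t);\tau>t],\qquad F_x(\diff t):=\PP_x(\tau\in\diff t).
\end{gather*}
By Lemma~\ref{lem-cont} the killed process does not charge $0$, so $(P_t)_{t\geq0}$ is a semigroup on $(0,\infty)$. For $q>0$ and $\cL\varphi(\Phi(q))<\infty$ we have, by \cite[Thm.~8.1, Cor.~8.8]{Kyp},
\begin{align}
 \int_0^\infty\ee^{-qt}P_t\varphi(x)\,\diff t&=W^{(q)}(x)\,\cL\varphi(\Phi(q))-W^{(q)}*\varphi(x),\label{eq-res}\\
 g_q(x):=\int_{[0,\infty)}\ee^{-qt}F_x(\diff t)&=1+q\,\bone*W^{(q)}(x)-\frac q{\Phi(q)}W^{(q)}(x).\label{eq-gq}
\end{align}
Finally, let $k(t):=\EE[L_t^+]/t$. This function is continuous and strictly positive on $(0,\infty)$. Integrating Kendall's identity \cite[Cor.~VII.3]{Bertoin} over the level gives
\begin{gather}\label{eq-k}
 \cL k(q)=1/\Phi(q),\qquad q>0.
\end{gather}

\subsection{The operator $T$ and the function $\theta$}

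Differentiating $\psi$, we find
\begin{gather*}
 \psi'(\gamma+\beta)=\psi'(\gamma+)+2\sigma^2\beta+\int_{(0,\infty)}(1-\ee^{-\beta z})\,z\ee^{-\gamma z}\,\nu(\diff z).
\end{gather*}
This is the Laplace exponent of a possibly killed subordinator, familiar from the spine decomposition of L\'evy trees \cite{DLG}. Let $\rho_\gamma$ be its potential measure, and $\rho(\diff z):=\ee^{\gamma z}\rho_\gamma(\diff z)$. Then
\begin{gather*}
 \cL\rho=1/\psi'\quad\text{on }(\gamma,\infty),\qquad \rho(\{0\})=\lim_{\beta\to\infty}1/\psi'(\beta)=W(0).
\end{gather*}
If $\sigma^2>0$, then $\rho_\gamma$ has a bounded continuous density $r$ on $\real_+$. If $\sigma^2=0$, we put $r:=0$. With $\Lambda(y):=\psi'(\gamma+)+\int_{(y,\infty)}z\ee^{-\gamma z}\,\nu(\diff z)$ we have
\begin{gather}\label{eq-kesten}
 2\sigma^2r(x)+\int_{[0,x]}\Lambda(x-z)\,\rho_\gamma(\diff z)=1\qquad\text{for every }x>0.
\end{gather}
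The first term is the probability that the subordinator creeps over $x$, and the second is the probability that it leaves $[0,x]$ by a jump or by killing. See \cite[Section~III.2]{Bertoin} and \cite[Chapter~5]{Kyp}. That \eqref{eq-kesten} holds at \emph{every} $x$ when $\sigma^2=0$ is a theorem of Kesten \cite{Kesten}.

For $x>0$ we now define
\begin{gather*}
 T\varphi(x):=\int_{[0,x)}(x-z)\,\varphi(x-z)\,\rho(\diff z),\qquad
 \theta(x):=\sigma^2\ee^{\gamma x}r(x)+T\bar\nu(x).
\end{gather*}
For bounded $\varphi$ and $\beta>\gamma$ we have
\begin{gather}\label{eq-LT}
 \cL[T\varphi](\beta)=-\frac{(\cL\varphi)'(\beta)}{\psi'(\beta)}.
\end{gather}

\begin{lemma}\label{lem-theta}
There is a constant $C\geq1$ such that $0\leq\theta(x)\leq C\ee^{\gamma x}$ for all $x>0$. If $\EE L_1\geq0$, then $0\leq\theta\leq1$. Moreover,
\begin{gather}\label{eq-Ltheta}
 \cL\theta(\beta)=\frac1{\psi'(\beta)}\,\frac{\diff}{\diff\beta}\frac{\psi(\beta)}\beta,\qquad\beta>\gamma.
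\end{gather}
\end{lemma}

\begin{proof}
Put $\lambda(y):=y\ee^{-\gamma y}\bar\nu(y)$ for $y>0$ and $\lambda(0):=0$. Then
\begin{gather}\label{eq-lambda}
 \ee^{-\gamma x}\theta(x)=\sigma^2r(x)+\rho_\gamma*\lambda(x),\qquad\text{and}\qquad\lambda\leq C\Lambda\quad\text{for some }C\geq1 .
\end{gather}
Indeed, if $\gamma=0$, then $y\bar\nu(y)\leq\int_{(y,\infty)}z\,\nu(\diff z)\leq\Lambda(y)$, so $C=1$ works. If $\gamma>0$, then $\lambda(y)\leq\ee^\gamma\Lambda(y)+\bar\nu(1)/\gamma$ and $\Lambda\geq\psi'(\gamma)>0$. The bounds on $\theta$ now follow from \eqref{eq-kesten}. Since $(\ee^{-\beta z}-1)/\beta=-\int_0^z\ee^{-\beta y}\,\diff y$, the derivative of $\psi(\beta)/\beta$ equals $\sigma^2+\int_0^\infty\ee^{-\beta y}y\bar\nu(y)\,\diff y$. This gives \eqref{eq-Ltheta}.
\end{proof}

\section{A Volterra equation for the time of ruin}\label{S3}

The two identities below relate the law of the killed process at a single time $t$ for different values of the initial capital. They hold without any assumption on the mean or on the jumps.

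\begin{theorem}\label{thm-weyl}
Let $(L_t)_{t\geq0}$ be a spectrally negative L\'evy process. For all $x,t>0$ and all Borel functions $\varphi\geq0$,
\begin{gather}\label{eq-weyl}
 P_tT\varphi(x)=TP_t\varphi(x)+t\,P_t\varphi(x).
\end{gather}
Moreover, for every $x>0$ we have, as measures on $(0,\infty)$,
\begin{gather}\label{eq-measure}
 t\,F_x(\diff t)+\int_{[0,x)}(x-z)\,F_{x-z}(\diff t)\,\rho(\diff z)=P_t\theta(x)\,\diff t .
\end{gather}
\end{theorem}

\begin{proof}
We take Laplace transforms in both variables, and use $p=\psi(\beta)$ in place of $\beta$. For $p>q>0$ let
\begin{gather*}
 \widehat g(p,q):=\int_0^\infty\!\!\int_0^\infty\ee^{-\Phi(p)x-qt}g(x,t)\,\diff t\,\diff x,
\end{gather*}
and define $\widehat F$ in the same way, with $F_x(\diff t)$ in place of $g(x,t)\,\diff t$. Write
\begin{gather*}
 A_\varphi(p):=\cL\varphi(\Phi(p)),\qquad m(p):=\frac p{\Phi(p)},\qquad [A](p,q):=\frac{A(p)-A(q)}{p-q}.
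\end{gather*}
Since $\cL W^{(q)}(\Phi(p))=1/(p-q)$, the formulae \eqref{eq-res} and \eqref{eq-gq} become
\begin{gather}\label{eq-hats}
 \widehat{P\varphi}=-[A_\varphi],\qquad\widehat F=[m].
\end{gather}
As $\Phi'(p)=1/\psi'(\Phi(p))$, the formulae \eqref{eq-LT} and \eqref{eq-Ltheta} read $A_{T\varphi}=-A_\varphi'$ and $A_\theta=m'$. In particular $T$ acts on the transforms as $-\partial_p$, while multiplication by $t$ acts as $-\partial_q$. The key observation is that
\begin{gather*}
 (\partial_p+\partial_q)[A]=[A'].
\end{gather*}

Let $\varphi\geq0$ be continuous with compact support in $(0,\infty)$. The transform of $(T+t)P_t\varphi$ is $[A_\varphi']=-[A_{T\varphi}]$, which is the transform of $P_tT\varphi$. The function $T\varphi$ is continuous and grows at most exponentially. By Lemma~\ref{lem-cont} and \eqref{eq-K}, both sides of \eqref{eq-weyl} belong to $\cK$, so they agree everywhere. For fixed $(x,t)$ each side is the integral of $\varphi$ against a locally finite measure. Hence \eqref{eq-weyl} extends to all Borel functions $\varphi\geq0$.

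In the same way, the transform of the left-hand side of \eqref{eq-measure} is $-[m']=-[A_\theta]$, which is the transform of $P_t\theta$. Inverting in $x$ only, we obtain for each $q>0$ and almost every $x$
\begin{gather*}
 -\partial_qg_q(x)+Tg_q(x)=\int_0^\infty\ee^{-qt}P_t\theta(x)\,\diff t .
\end{gather*}
All three terms are continuous in $x>0$. For the right-hand side this follows from \eqref{eq-res}. The function $g_q$ is bounded, and continuous by \eqref{eq-gq}, so $Tg_q$ is continuous. So is $\partial_qg_q$, because pointwise convergence of differentiable convex functions of $q$ implies convergence of their derivatives. Thus the identity holds for all $x,q>0$, and inversion in $t$ gives \eqref{eq-measure}.
\end{proof}

\begin{remark}
For unitary groups an identity of the shape \eqref{eq-weyl} is called a weak Weyl relation, and $T$ is called a time operator, see \cite{Miyamoto}. What we shall exploit is that our $T$ preserves positivity. For a stable process, \eqref{eq-weyl} is a form of the scaling property. In general it serves as a substitute for scaling.
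\end{remark}

Equation \eqref{eq-measure} is a Volterra equation of the second kind in $x$, and we solve it by iteration. Let $T_0$ be defined like $T$, with $\rho$ replaced by $\rho^\circ:=\rho-W(0)\delta_0$. Let $M_t$ denote multiplication by $1/(t+W(0)x)$.

\begin{corollary}\label{cor-series}
The series
\begin{gather}\label{eq-series}
 f(\cdot,t):=\sum_{n=0}^\infty(-M_tT_0)^nM_tP_t\theta
\end{gather}
converges uniformly on each set $(0,a]\times[1/a,a]$, and $f$ is bounded there. For every $x>0$ we have $F_x(\diff t)=f(x,t)\,\diff t$. Moreover,
\begin{gather}\label{eq-backward}
 u(x,t)=k(t)W(x)-W*f(x,t)\qquad\text{for almost all }(x,t).
\end{gather}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem-theta}, $P_t\theta(x)\leq C\,\EE_x\ee^{\gamma L_t}=C\ee^{\gamma x}$. For $x\leq a$, $t\geq1/a$ and $\beta>\gamma$,
\begin{gather*}
 (M_tT_0)^n\bone(x)\leq a^{2n}(\rho^\circ)^{*n}([0,a])\leq\ee^{\beta a}\big(a^2\cL\rho^\circ(\beta)\big)^n .
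\end{gather*}
Since $\cL\rho^\circ(\beta)\to0$ as $\beta\to\infty$, we can make this bound decay geometrically, and the series converges as claimed. We may write \eqref{eq-measure} as $F=M_tP_t\theta\,\diff t-M_tT_0F$. After $n$ iterations the total variation of the remainder on $[1/a,a]$ obeys the same bound, since each $F_y$ has mass at most one. As $F_x(\{0\})=0$, this proves $F_x(\diff t)=f(x,t)\,\diff t$.

By \eqref{eq-hats} we have $\widehat u=-[1/\Phi]$ and $\widehat f=[m]=p\,[1/\Phi]+1/\Phi(q)$. Therefore $\widehat u=p^{-1}(1/\Phi(q)-\widehat f\,)$. In view of \eqref{eq-k} and $\cL W(\Phi(p))=1/p$, this is \eqref{eq-backward}.
\end{proof}

Formula \eqref{eq-backward} is Kolmogorov's backward equation in integrated form.

\section{The hazard rate of ruin}\label{S4}

\subsection{Spectrally negative processes}

Put $\vartheta:=\sup_{x>0}\theta(x)$. By Lemma~\ref{lem-theta}, $\vartheta\leq1$ whenever $\EE L_1\geq0$.

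\begin{theorem}\label{thm-hazard}
For a spectrally negative L\'evy process $(L_t)_{t\geq0}$ the following are equivalent.
\begin{enumerate}
\item $\EE L_1\geq0$.
\item The function $t\mapsto t\,\PP_x(\tau>t)$ is non-decreasing for every $x>0$.
\item The function $t\mapsto t\,\PP_x(\tau>t)$ is non-decreasing for some $x>0$.
\end{enumerate}
If they hold, then for every $x>0$ and almost every $t>0$,
\begin{gather}\label{eq-hazard}
 f(x,t)\leq\frac{\vartheta}{t+W(0)x}\,u(x,t)\leq\frac{u(x,t)}t .
\end{gather}
\end{theorem}

\begin{proof}
Assume (i). In the integral in \eqref{eq-measure} keep only the atom of $\rho$ at zero. The rest is non-negative, so
\begin{gather*}
 (t+W(0)x)\,F_x(\diff t)\leq P_t\theta(x)\,\diff t\leq\vartheta\,u(x,t)\,\diff t .
\end{gather*}
This is \eqref{eq-hazard}. The function $u(x,\cdot)$ is absolutely continuous, and $\partial_t(tu)=u-tf\geq0$ almost everywhere. This proves (ii), which implies (iii).

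If (iii) holds, then $\int_0^\infty u(x,t)\,\diff t=\infty$. By \eqref{eq-res}, $\int_0^\infty\ee^{-qt}u(x,t)\,\diff t\leq W^{(q)}(x)/\Phi(q)$, and $W^{(q)}(x)\to W(x)$ as $q\downarrow0$. Hence $\Phi(0)=0$, which is (i).
\end{proof}

Inserting \eqref{eq-hazard} into the backward equation gives the following bounds.

\begin{theorem}\label{thm-bounds}
Let $(L_t)_{t\geq0}$ be a spectrally negative L\'evy process with $\EE L_1\geq0$. Then, for all $x,t>0$,
\begin{gather*}
 \frac{W(x)\,\EE[L_t^+]}{t+\vartheta\,\overline W(x)}\leq\PP_x(\tau>t)\leq\frac{W(x)\,\EE[L_t^+]}t .
\end{gather*}
\end{theorem}

\begin{proof}
Since $u$ is non-decreasing in $x$, \eqref{eq-hazard} and Fubini's theorem give
\begin{gather*}
 0\leq W*f(x,t)\leq\frac\vartheta t\int_0^xW(x-y)\,u(y,t)\,\diff y\leq\frac\vartheta t\,\overline W(x)\,u(x,t)
\end{gather*}
for almost all $(x,t)$. By \eqref{eq-backward}, $u\leq kW\leq(1+\vartheta\overline W/t)\,u$ almost everywhere. All three terms are continuous by Lemma~\ref{lem-cont}, so the inequalities hold everywhere.
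\end{proof}

Only the lower bound uses Theorem~\ref{thm-hazard}. It shows that the product $k(t)W(x)$ approximates the survival probability with relative error at most $\overline W(x)/t$.

\subsubsection*{Examples}

\begin{example}[Claims of unit size]\label{ex-unit}
Let $L_t=t-N_t$, where $N$ is a Poisson process of rate one. Then $\psi'(\beta)=1-\ee^{-\beta}$, so $\rho=\sum_{j\geq0}\delta_j$ and $\theta(y)=y-\lfloor y\rfloor$. For $x\in(0,1)$ we have $T\varphi(x)=x\varphi(x)$. Under $\PP_x$ the fractional part of $L_t$ is that of $x+t$. Hence \eqref{eq-measure} gives
\begin{gather*}
 \frac{f(x,t)}{u(x,t)}=\frac{x+t-\lfloor x+t\rfloor}{x+t}.
\end{gather*}
The first bound in \eqref{eq-hazard} is approached whenever $x+t$ increases to an integer. In particular, the constant $1$ in the bound $1/t$ cannot be lowered, even for fixed $x$ and large $t$.
\end{example}

\begin{example}[Stable processes and exponential claims]
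If $\psi(\beta)=\beta^\alpha$ with $\alpha\in(1,2]$, then \eqref{eq-Ltheta} and Lemma~\ref{lem-theta-cont} give $\theta\equiv1-1/\alpha$. So $\vartheta$ is the persistence exponent of the process. In the Cram\'er--Lundberg model with standard exponential claims and claim intensity $b^2c'$, $b\in(0,1]$, we get $\cL\theta(\beta)=b^2/((1+\beta)^2-b^2)$. Thus $\theta(x)=b\,\ee^{-x}\sinh(bx)$, and the hazard rate is at most $b/(2t)$.
\end{example}

\subsection{Processes with upward jumps}

The commutation relation shows that the bound is stable under additional independent income. This covers premium rates which vary in time but never fall below the mean claim rate, capital injections, and upward jumps of bounded variation.

\begin{theorem}\label{thm-income}
Let $(L_t)_{t\geq0}$ be a spectrally negative L\'evy process with $\EE L_1\geq0$. Let $(H_t)_{t\geq0}$ be an independent, non-negative, non-decreasing and right-continuous process. For $x>0$ put $w(t):=\PP_x(L_s+H_s\geq0\text{ for all }s\leq t)$. Then $t^\vartheta w(t)$, and hence $t\,w(t)$, is non-decreasing.
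\end{theorem}

\begin{proof}
By conditioning we may take $H$ deterministic. The step functions $s\mapsto H_{(\lfloor2^ns\rfloor+1)2^{-n}}$ decrease to $H$, and the corresponding functions $w$ converge pointwise. So we may assume that $H$ is constant on intervals $[t_j,t_{j+1})$, where $0=t_0<t_1<\dots$ and $t_j\to\infty$.

Let $\mathcal A_t$ be the set of finite measures $\mu$ on $(0,\infty)$ such that $\int T\varphi\,\diff\mu\geq t\int\varphi\,\diff\mu$ for all Borel functions $\varphi\geq0$. Every finite measure lies in $\mathcal A_0$. If $\mu\in\mathcal A_t$, then $\mu P_s\in\mathcal A_{t+s}$ by \eqref{eq-weyl}. For $h\geq0$ the definition of $T$ gives
\begin{gather*}
 T\varphi(y+h)\geq\int_{[0,y)}(y-z)\,\varphi(y+h-z)\,\rho(\diff z)=T[\varphi(\cdot+h)](y),
\end{gather*}
so $\mathcal A_t$ is stable under translations to the right.

Let $\mu_j$ be the law of $L_{t_j}+H_{t_j}$ restricted to survival up to time $t_j$. Then $\mu_{j+1}$ is a right translate of $\mu_jP_{t_{j+1}-t_j}$, and by induction $\mu_j\in\mathcal A_{t_j}$. For $0\leq s\leq t_{j+1}-t_j$ we have $w(t_j+s)=\int u(y,s)\,\mu_j(\diff y)$. Integrate \eqref{eq-measure} against $\mu_j$, and apply the defining inequality of $\mathcal A_{t_j}$ to the functions $\varphi(y)=F_y(B)$, for Borel sets $B$. On this range of $s$ we obtain
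\begin{gather*}
 (t_j+s)\int F_y(\diff s)\,\mu_j(\diff y)\leq\Big(\int P_s\theta\,\diff\mu_j\Big)\,\diff s\leq\vartheta\,w(t_j+s)\,\diff s .
\end{gather*}
Thus $w$ is absolutely continuous and $-t\,w'(t)\leq\vartheta\,w(t)$ almost everywhere.
\end{proof}

The same inequality holds for symmetric processes, for a different reason. The proof is a rearrangement of steps in the tradition of Sparre Andersen and Feller, cf.\ \cite[Chapter~XII]{Feller}. For comparison, J\'arai \& Kesten \cite{JK} bound by $C/n$ the probability that a centred lattice walk with bounded steps first hits an arbitrary set at time $n$. Their constant $C$ depends on the step distribution.

\begin{theorem}\label{thm-sym}
Let $x\geq0$.
\begin{enumerate}
\item Let $S_n=x+\xi_1+\dots+\xi_n$ be a random walk such that $\xi_1$ stochastically dominates $-\xi_1$, and let $\eta:=\inf\{n:S_n<0\}$. Then
\begin{gather*}
 n\,\PP(\eta=n)\leq\PP(\eta>n),\qquad n\geq1.
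\end{gather*}
Equivalently, $(n+1)\PP(\eta>n)$ is non-decreasing.
\item Let $X$ be a real L\'evy process such that $X_t$ stochastically dominates $-X_t$ for every $t$, for instance a symmetric one. Then $t\,\PP(x+X_s\geq0\text{ for all }s\leq t)$ is non-decreasing in $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Write $\xi_i=Q(V_i)$, where $Q$ is the quantile function of $\xi_1$ and the $V_i$ are independent and uniform on $(0,1)$. Put $\xi_i^*:=Q(1-V_i)$. The assumption means that $\xi_i+\xi_i^*\geq0$ almost surely. Fix $n$ and let $R_j:=\xi_{j+1}^*+\dots+\xi_n^*$, with $R_n:=0$.

For $0\leq m<n$ the sequence $(\xi_1,\dots,\xi_m,\xi_n^*,\dots,\xi_{m+1}^*)$ has the same law as $(\xi_1,\dots,\xi_n)$. The walk with these steps first becomes negative at time $n$ exactly on the event
\begin{gather*}
 B_m:=\{S_0,\dots,S_m\geq0,\quad S_m+R_j\geq0\text{ for }m<j\leq n,\quad S_m+R_m<0\}.
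\end{gather*}
Hence $\PP(B_m)=\PP(\eta=n)$. On $B_m$ we have, almost surely,
\begin{gather}\label{eq-future}
 S_j-S_m\geq-(\xi_{m+1}^*+\dots+\xi_j^*)=R_j-R_m>0,\qquad m<j\leq n,
\end{gather}
and therefore $\eta>n$. If $m<l<n$, then on $B_m\cap B_l$ we have $S_l+R_l<0\leq S_m+R_l$, which contradicts \eqref{eq-future}. Up to null sets, $B_0,\dots,B_{n-1}$ are thus disjoint subsets of $\{\eta>n\}$.

(ii) Let $w(t)$ be the probability in question. Apply (i) to $X$ observed at the multiples of $2^{-j}$ and let $j\to\infty$. By right-continuity of the paths, $s\,w(s)\leq t\,w(t)$ for dyadic $s<t$. As $w$ is non-increasing, the general case follows by approximating $s$ from below and $t$ from above.
\end{proof}

For the simple symmetric walk with $x=0$, equality holds in (i) for every odd $n$. We do not know whether the inequality persists for the independent sum of a symmetric L\'evy process and a centred spectrally negative one.

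\section{Smoothness properties}\label{S5}

In this section the mean of $L$ is arbitrary. One class of processes is exceptional:
\begin{gather}\label{eq-A}
 \sigma^2=0,\text{ and }\nu\text{ is a finite measure with at least one atom.}\tag{A}
\end{gather}

\begin{theorem}\label{thm-C1}
Let $(L_t)_{t\geq0}$ be a spectrally negative L\'evy process.
\begin{enumerate}
\item The time of ruin has a density which is jointly continuous in $(x,t)\in(0,\infty)^2$ if, and only if, \eqref{eq-A} fails.
\item We have $u\in\cC^1((0,\infty)^2)$ if, and only if, $W\in\cC^1(0,\infty)$, that is, if and only if $L$ has unbounded variation or $\nu$ has no atoms. In this case
\begin{gather}\label{eq-grad}
 \partial_tu=-f,\qquad\partial_xu=kW'-W(0)f-W'*f .
\end{gather}
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm-C1}}

The series \eqref{eq-series} expresses the derivative $f$ through the expectation of the locally bounded function $\theta$. This is why no smoothing property of the transition laws is needed.

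\begin{proof}
(i) Suppose that \eqref{eq-A} fails. By Lemma~\ref{lem-theta-cont}, either $\theta$ is continuous, or $\nu$ is infinite and $\theta$ has at most countably many discontinuities. In both cases $P_t\theta(x)$ belongs to $\cK$ by Lemma~\ref{lem-cont}. By \eqref{eq-K} so does each term of \eqref{eq-series}, and uniform convergence gives $f\in\cK$. If \eqref{eq-A} holds, then $u(x,\cdot)$ has corners by Lemma~\ref{lem-corner}, so there is no continuous density.

(ii) For $g\in\cK$ we have $W*g=\bone*(W(0)g+W'*g)$. By \eqref{eq-K},
\begin{gather}\label{eq-gain}
 \partial_x(W*g)=W(0)g+W'*g\in\cK .
\end{gather}
If $W\in\cC^1(0,\infty)$, then \eqref{eq-A} fails, so $\partial_tu=-f\in\cK$. By continuity \eqref{eq-backward} holds everywhere. Now \eqref{eq-gain} gives \eqref{eq-grad}, and both partial derivatives are continuous.

Conversely, let $u\in\cC^1((0,\infty)^2)$. Then $g:=-\partial_tu$ is continuous and equals $f$ almost everywhere. So $g\in\cK$ by Corollary~\ref{cor-series}, and $kW=u+W*g$ everywhere. As $k>0$, it follows from \eqref{eq-gain} that $W\in\cC^1(0,\infty)$.
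\end{proof}

\subsection{Discussion}

The survival probability can be smoother than the distribution function of the free process, as a lacunary L\'evy measure of the type used by Orey \cite{Orey} shows.

\begin{example}
Let $\sigma^2=0$ and $\nu=\sum_{j\geq1}a_j^{-1}\delta_{a_j}$ with $a_j=2^{-3^j}$. The paths have unbounded variation, so $u$ is of class $\cC^1$. At $\xi=2\pi/a_n$ we have $-\operatorname{Re}\psi(\ii\xi)\leq2\pi^2a_n^{-2}\sum_{j>n}a_j\to0$. By the Riemann--Lebesgue lemma, $x\mapsto\PP_x(L_t\geq0)$ is not absolutely continuous for any $t$.
\end{example}

The function $\partial_xu(\cdot,t)$ is the density of $-\inf_{s\leq t}L_s$ on $(0,\infty)$. Its asymptotic equivalence to $k(t)W'$ as $t\to\infty$ is proved in \cite[Thm.~2]{CM} under Spitzer's condition, for processes with bounded transition densities. In the one-sided case with non-negative mean, neither assumption is needed, and the error is explicit.

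\begin{corollary}
If $\EE L_1\geq0$ and $W\in\cC^1(0,\infty)$, then for all $x,t>0$
\begin{gather*}
 W'(x)-\frac{W(x)^2}t\leq\frac{\partial_xu(x,t)}{k(t)}\leq W'(x),\qquad 0\leq f(x,t)\leq\frac{k(t)W(x)}t .
\end{gather*}
\end{corollary}

\begin{proof}
The bound on $f$ follows from Theorems~\ref{thm-hazard} and~\ref{thm-bounds} and continuity. It gives $0\leq W(0)f+W'*f\leq kW^2/t$, and we conclude by \eqref{eq-grad}.
\end{proof}

Doney's conjecture predicts that a smoother L\'evy measure produces a smoother scale function. The next result shows that no such principle holds for $u$ beyond the first order.

\begin{theorem}\label{thm-rough}
Let $\omega:(0,\infty)\to(0,\infty)$ satisfy $\omega(0+)=0$. There is a centred spectrally negative L\'evy process of unbounded variation, with $\sigma^2=0$ and a L\'evy density in $\cC^\infty(0,\infty)$, such that
\begin{gather*}
 \sup_{s,t\in J,\ s\neq t}\frac{|f(1,s)-f(1,t)|}{\omega(|s-t|)}=\infty\qquad\text{for every non-empty open interval }J\subset(0,\infty).
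\end{gather*}
\end{theorem}

\begin{proof}
Consider the non-zero L\'evy measures $\nu$ on $(0,1)$. Define the distance between two of them as the bounded Lipschitz distance between the corresponding finite measures $z^2\nu(\diff z)$ on $[0,1]$. Let $u_\nu:=u(1,\cdot)$ for the centred process with L\'evy measure $\nu$ and $\sigma^2=0$. Convergence in this metric implies convergence of the characteristic exponents, and hence weak convergence of the processes \cite[Cor.~VII.3.6]{JS}. The running infimum has no atom at $-1$ by Lemma~\ref{lem-cont}, so $\nu\mapsto u_\nu(t)$ is continuous for each $t$.

Let $(J_n)_{n\geq1}$ list the bounded open subintervals of $(0,\infty)$ with rational endpoints, each infinitely often. The sets
\begin{gather*}
 O_n:=\big\{\nu:\ |u_\nu(t+h)-2u_\nu(t)+u_\nu(t-h)|>n\,h\,\omega(h)\text{ for some }[t-h,t+h]\subset J_n\big\}
\end{gather*}
are open. We construct finite measures $\nu_n\in O_n$ with smooth densities, and radii $d_n>0$, starting from $\nu_0=0$.

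At step $n$ choose $0<\varepsilon_n<\min\{|J_n|,2^{-n-1}\}$ with $\varepsilon_n\leq2^{-n-2}d_j$ for $1\leq j<n$. The centred process with L\'evy measure $\nu_{n-1}+\varepsilon_n^{-1}\delta_{\varepsilon_n}$ has drift $c'\geq1$. By Lemma~\ref{lem-corner} its survival probability has corners spaced $\varepsilon_n/c'<|J_n|$ apart, so one of them lies in $J_n$. Since $\omega(0+)=0$, this measure belongs to $O_n$. As $O_n$ is open, we can replace the atom by a smooth non-negative bump of the same mass, supported in $(\varepsilon_n/2,2\varepsilon_n)$, and stay in $O_n$. Call the result $\nu_n$, and choose $d_n$ such that the ball of radius $d_n$ about $\nu_n$ lies in $O_n$.

Let $\nu$ be the sum of all the bumps. The sum is locally finite on $(0,\infty)$, so $\nu$ has a smooth density. The $n$-th bump has first moment at least $1/2$ and second moment at most $4\varepsilon_n$. Thus $\nu$ is a L\'evy measure with $\int z\,\nu(\diff z)=\infty$. Its distance from $\nu_n$ is at most $\sum_{l>n}4\varepsilon_l<d_n$, so $\nu\in O_n$ for all $n$. If the supremum in the theorem had a finite value $C$ on $J$, the second differences above would be at most $Ch\,\omega(h)$ on $J$. This contradicts $\nu\in O_n$ when $J_n\subset J$ and $n>C$.
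\end{proof}

A mild growth condition on $\psi$ removes this obstruction. It is satisfied whenever $\sigma^2>0$, and also when $\nu(\diff z)\geq\varepsilon z^{-1-\alpha}\,\diff z$ near zero for some $\alpha,\varepsilon>0$. Under this condition every smoothness theorem for $W$, such as those of \cite{CKS} and \cite{BOS}, carries over to finite horizons.

\begin{theorem}\label{thm-HW}
Assume the Hartman--Wintner condition $-\operatorname{Re}\psi(\ii\xi)/\log|\xi|\to\infty$ as $|\xi|\to\infty$. Then $\partial_t^ju\in\cK$ for all $j\geq0$, and for every $n\geq1$
\begin{gather*}
 u\in\cC^n((0,\infty)^2)\iff W\in\cC^n(0,\infty).
\end{gather*}
\end{theorem}

\begin{proof}
Let $\zeta=1+\ii\xi$. Then $|\psi(\zeta)|\leq C|\zeta|^2$ and $\psi(1)-\operatorname{Re}\psi(\zeta)\geq-\ee^{-1}\operatorname{Re}\psi(\ii\xi)-2\bar\nu(1)$. Hence the functions
\begin{gather*}
 E_l(x,t):=\frac1{2\pi}\int_\real\ee^{\zeta x+t\psi(\zeta)}\zeta^{-l}\,\diff\xi,\qquad l=0,1,2,
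\end{gather*}
are smooth on $\real\times(0,\infty)$. By Fourier inversion, $E_0(x,t)$ is the density of $L_t$ at $-x$, $E_1(x,t)=\PP(L_t>-x)$, and $E_2(0,t)=t\,k(t)$. In particular $k$ is smooth.

By \cite[Cor.~8.9]{Kyp}, the Laplace transform of $E_0(x,\cdot)$ is $\Phi'(q)\ee^{\Phi(q)x}-W^{(q)}(x)$ for almost every $x\in\real$. Integrating over $x$, we see that the transform of $E_1(x,\cdot)$ is $\Phi'(q)\ee^{\Phi(q)x}/\Phi(q)-\bone*W^{(q)}(x)$. Comparison with \eqref{eq-res} and \eqref{eq-k} yields the formula of \cite{Takacs,MPP},
\begin{gather*}
 u(x,t)=E_1(x,t)-\int_0^tk(t-s)\,E_0(x,s)\,\diff s\qquad\text{for almost all }(x,t).
\end{gather*}
It also yields $\int_0^aE_0(x,s)\,\diff s\leq\ee^a\Phi'(1)\ee^{\Phi(1)x}$ for almost every $x$. For $t\in[1/a,a]$ and $s_0:=1/(2a)$ write the integral as
\begin{gather*}
 \int_0^{s_0}k(t-s)\,E_0(x,s)\,\diff s+\int_0^{t-s_0}k(s)\,E_0(x,t-s)\,\diff s .
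\end{gather*}
Both terms are smooth in $t$, and each derivative is bounded uniformly over almost all $x\leq a$. Since $u$ is continuous, the Arzel\`a--Ascoli theorem extends these bounds to every $x\leq a$ and shows that $\partial_t^ju\in\cK$ for all $j$.

Now \eqref{eq-backward} reads $u=kW+W*\partial_tu$, and it holds everywhere. Differentiating in $t$ and iterating, we get
\begin{gather}\label{eq-expansion}
 \partial_t^j(u-kW)=\sum_{l=2}^nk^{(j+l-1)}\,W^{*l}+W^{*n}*\partial_t^{j+n}u,\qquad j\geq0 .
\end{gather}
By \eqref{eq-gain}, the last term has $n$ jointly continuous derivatives in $x$.

Suppose that $W\in\cC^{n-1}(0,\infty)$. We claim that $W^{*l}\in\cC^n(0,\infty)$ for $l\geq2$. Use a smooth cut-off to write $W=W_1+W_2$, where $W_1$ is supported in $[0,\delta]$ and $W_2\in\cC^{n-1}(\real)$ vanishes near $0$. Both summands have locally bounded variation, so convolution with either of them gains one derivative. Hence every term in the expansion of $(W_1+W_2)^{*l}$ which contains $W_2$ is of class $\cC^n$. The remaining term is supported in $[0,l\delta]$. As $\delta>0$ is arbitrary, the claim follows.

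By \eqref{eq-expansion}, $W\in\cC^{n-1}(0,\infty)$ therefore implies $u-kW\in\cC^n((0,\infty)^2)$. Since $k$ is smooth and positive, and $u$ and $W$ are continuous, the equivalence follows by induction on $n$.
\end{proof}

\section{Auxiliary results}\label{S6}

The lemmas in this section depend only on Section~\ref{S2}. Under $\PP$, let $I_t:=\inf_{s\leq t}L_s$.

\begin{lemma}\label{lem-cont}
We have $\PP(I_t=-x)=0$ for all $x,t>0$. Let $\varphi$ be a Borel function on $(0,\infty)$ with $0\leq\varphi(y)\leq C\ee^{\beta y}$ for some $C,\beta\geq0$. Assume that $\varphi$ is continuous, or that $\nu$ is infinite and $\varphi$ has at most countably many discontinuities. Then $(x,t)\mapsto P_t\varphi(x)$ belongs to $\cK$. In particular, $u\in\cK$.
\end{lemma}

\begin{proof}
By \eqref{eq-gq}, $g_q(x)=\int_0^\infty q\ee^{-qs}\PP(I_s<-x)\,\diff s$ is continuous in $x>0$. Hence, for fixed $x$, the set $\{s:I_s=-x\}$ is almost surely Lebesgue null. By time reversal, $L_t-I_t$ has the law of $\sup_{s\leq t}L_s$, which is almost surely positive \cite[Thm.~VII.1]{Bertoin}. So $I$ is almost surely constant on some interval to the right of $t$. These two facts give $\PP(I_t=-x)=0$.

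Fix $(x,t)$. Almost surely, $L$ is continuous at $t$, $I_t\neq-x$, and $x+L_t$ is not a discontinuity point of $\varphi$ in $(0,\infty)$. For the last point recall that $L_t$ has no atoms if $\nu$ is infinite \cite[Thm.~27.4]{Sato}. On this event, the product of $\varphi(x'+L_{t'})$ and the indicator that $x'+L$ survives beyond time $t'$ is continuous at $(x',t')=(x,t)$. For $x',t'\leq a$ it is bounded by $C\exp(\beta a+\beta\sup_{s\leq a}L_s)$, which is integrable by Doob's inequality. The assertion follows by dominated convergence.
\end{proof}

\begin{lemma}\label{lem-theta-cont}
The function $\theta$ has at most countably many discontinuities. It is continuous on $(0,\infty)$ if $L$ has unbounded variation or $\nu$ has no atoms.
\end{lemma}

\begin{proof}
We use \eqref{eq-lambda}. If $\sigma^2>0$, then $r$ is bounded and continuous and $\lambda$ is locally integrable, so $\theta$ is continuous.

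Let $\sigma^2=0$ and $\int_{(0,1)}z\,\nu(\diff z)=\infty$. The subordinator then has infinite L\'evy measure, so $\rho_\gamma$ has no atoms. Put $\chi_j(y):=\min\{1,(jy-1)^+\}$. The functions $\chi_j\Lambda$ and $\chi_j\lambda$ are bounded and have at most countably many discontinuities. Their convolutions with $\rho_\gamma$ are therefore continuous. By \eqref{eq-kesten}, $\rho_\gamma*(\chi_j\Lambda)$ increases to $1$ at every point of $(0,\infty)$. By Dini's theorem the convergence is locally uniform. Since
\begin{gather*}
 0\leq\rho_\gamma*\lambda-\rho_\gamma*(\chi_j\lambda)\leq C\big(1-\rho_\gamma*(\chi_j\Lambda)\big),
\end{gather*}
the function $\rho_\gamma*\lambda$ is continuous.

Finally, let $L$ have bounded variation. Then $\lambda$ is bounded and $\lambda(0+)=0$, so $\lambda$ is continuous on $\real$ except at the atoms of $\nu$. By dominated convergence, $\rho_\gamma*\lambda$ is continuous at every point which is not the sum of an atom of $\rho_\gamma$ and an atom of $\nu$.
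\end{proof}

\begin{lemma}\label{lem-corner}
Assume \eqref{eq-A}, and let $a$ be an atom of $\nu$. If $x,t>0$ and $x+c't$ is an integer multiple of $a$, then the one-sided derivatives of $u(x,\cdot)$ at $t$ exist and are different.
\end{lemma}

\begin{proof}
Ruin can only be caused by a jump. By the compensation formula, $s\mapsto P_s\bar\nu(x)$ is a density of $\tau$. Almost surely, $L$ increases linearly in a neighbourhood of $t$, and $\tau\neq t$. Since $\bar\nu$ is bounded, this density has one-sided limits at $t$, and their difference is
\begin{gather*}
 \EE_x\big[\nu(\{L_t\});\tau>t\big]\geq\nu(\{a\})\,\PP_x(L_t=a,\ \tau>t).
\end{gather*}
Let $x+c't=(j+1)a$. With positive probability there are exactly $j$ jumps in $[0,t]$, all of size $a$ and all later than $t-a/c'$. On this event $L_t=a$ and $\tau>t$.
\end{proof}

\end{document}
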